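# Optimal space bounds for recognizing well-parenthesized expressions in the streaming model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, the space that a bounded-error randomized streaming algorithm needs to recognize $\mathrm{DYCK}(2)$, the language of well-formed expressions with two types of parenthesis.

With one pass the space is $\Theta(\sqrt{n\log n})$. The lower bound was previously known only for polynomially small error.

With $T\ge2$ passes in the same direction the space is $\Theta(\sqrt n/T)$. Thus a second pass saves an unbounded factor, and the lower bound of Jain and Nayak is tight.

With $T\ge 2$ passes in either direction the space is $\Theta((\log n)^2/T)$. In particular, the bidirectional algorithm of Magniez, Mathieu and Nayak is optimal. Both multi-pass bounds hold for every $T$ up to the point where the space is $O(\log n)$.

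The unidirectional algorithm carries information between passes as evaluations of a polynomial. The lower bounds rest on an information trade-off for Augmented Index that allows a long first message, and on a direct sum argument for crossing sequences along a binary tree.

## 1 Introduction

A stack suffices to check that an expression with two types of parenthesis is well formed, but the stack may be as long as the expression. The streaming complexity of this problem, $\mathrm{DYCK}(2)$, measures how far that memory can be compressed when the input is read in a few sequential passes. The problem arises in validating structured documents and in checking stack transcripts. It is also a standard example in which the direction of the passes matters.

Magniez, Mathieu and Nayak [8] gave a one-pass algorithm with space $O(\sqrt{n\log n})$, stated as $O(\sqrt n\log n)$ in their first version. They also gave an algorithm with space $O((\log n)^2)$ that makes one pass in each direction. Their main result is that one pass requires space $\Omega(\sqrt{n\log n})$ when the error is $O(1/(n\log n))$. They conjectured that further passes in the same direction are of limited use.

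The conjecture was proved independently by Chakrabarti, Cormode, Kondapally and McGregor [3] and by Jain and Nayak [7]: with constant error, $T$ such passes require space $\Omega(\sqrt n/T)$. Chakrabarti and Kondapally [4] then found the full information trade-off for the underlying communication problem, Augmented Index. Nayak and Touchette [9] proved an $\Omega(\sqrt n/T^3)$ bound for quantum algorithms.

To our knowledge, these works leave a gap in each of the three classical settings. We close all three (**Corollary 1**). The table is for constant error.

| Passes | Previous lower bound | Previous upper bound | This article |
|---|---|---|---|
| One | $\Omega(\sqrt n)$ | $O(\sqrt{n\log n})$ | $\Theta(\sqrt{n\log n})$ |
| $T$ forward, $2\le T\le\sqrt n/\log n$ | $\Omega(\sqrt n/T)$ | $O(\sqrt{(n\log n)/T})$ (folklore) | $\Theta(\sqrt n/T)$ |
| $T$ in either direction, $2\le T\le\log n$ | none above $\log n$ | $O((\log n)^2)$ | $\Theta((\log n)^2/T)$ |

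Our first algorithm makes $T\geq 2$ forward passes (**Theorem 1**). It uses the nested blocks of [8]. The pairs that cross the middle of a block are those above a threshold height, which is known only after the block has been read. Remembering the thresholds for a later pass would take too much space. Instead, we make a few digits of each threshold a coefficient of a polynomial, and each pass remembers only some values of that polynomial. The digits of the other blocks interfere with the test, but only through heights at which a well-formed word contributes zero. Recovering a value by interpolation along a curve is familiar from private information retrieval [5] and from the tree evaluation algorithm of Cook and Mertz [6].

Our second algorithm (**Theorem 2**) is a simple rescheduling of the bidirectional algorithm of [8].

Both new lower bounds use the problem $\mathrm{MOUNTAIN}$ of [8], a form of Augmented Index with an $N$-bit string. Suppose that Alice opens with $N/200$ bits and later sends $\ell$ more. We show that Bob must reveal $\Omega(\log(N/\ell))-O(1)$ bits about his index, even at constant error (**Theorem 3**). Without the opening message, this is a form of the trade-off in [4]. With $\ell=1$ and polynomially small error, it is the bound in [8]. The direct sum argument of [8] then gives the one-pass bound (**Theorem 4**).

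For bidirectional algorithms we place copies of $\mathrm{MOUNTAIN}$ at the nodes of a binary tree (**Theorem 5**). Information about an index may now leave in either direction. It may also be secret-shared between the two directions, so that neither carries any information alone. We handle this with a potential that adds two mutual informations between crossing sequences.

Our unidirectional algorithm takes polynomial time per letter, whereas those of [8] take polylogarithmic time. We make no claim about space below $\log n$ or about quantum algorithms.

## 2 Definitions and preliminaries

Logarithms are binary, and $n$ is even and sufficiently large. Let $\Sigma=\{a,\bar a,b,\bar b\}$.

**Definition 1.** $\mathrm{DYCK}(2)$ is the language generated by $S\to\epsilon\mid aS\bar aS\mid bS\bar bS$.

**Definition 2** (Streaming algorithm). A *$T$-pass algorithm with space $s$* knows the input length $n$, scans the input $T$ times, and keeps at most $s$ bits of memory. It is *unidirectional* if every pass goes from left to right. It is *bidirectional* if each pass may go in either direction, according to a fixed schedule. Its *error* is its largest probability of a wrong answer over inputs of length $n$.

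Our algorithms are uniform, and their space includes all counters and random bits. Our lower bounds allow more. The next memory state may be any function of the current state, the letter, its position, the pass number, and a random string that is not charged for.

The letters $a,b$ are *upsteps* and $\bar a,\bar b$ are *downsteps*. The *type* of a step is $0\in\mathbb F_2$ for $a,\bar a$ and $1\in\mathbb F_2$ for $b,\bar b$. The *height* $\eta_i$ is the number of upsteps minus the number of downsteps in $x[1,i]$. The *level* of step $i$ is $\max(\eta_{i-1},\eta_i)$.

A word is *admissible* if all its heights are nonnegative and $\eta_n=0$. In an admissible word, the steps of each level alternate between up and down. Each upstep forms a *matching pair* with the next step of its level. The pair is *well-formed* if the two types agree.

**Fact 1.** *A word is in $\mathrm{DYCK}(2)$ if and only if it is admissible and all its matching pairs are well-formed.*

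We use the following standard fingerprint [1].

**Fact 2.** *Let $E$ be a finite field of characteristic $2$, and let $p\in\mathbb F_2[z]$ be nonzero. Choose $\alpha\in E$ and an $\mathbb F_2$-linear map $\beta:E\to\mathbb F_2$ uniformly and independently. Then $\Pr(p(\alpha)=0)\le \deg p/|E|$, and hence $\Pr(\beta(p(\alpha))=1)\ge\frac12(1-\deg p/|E|)$.*

## 3 Algorithms

Both algorithms check admissibility in their first pass with one counter, so we assume that the input $x$ is admissible. By appending copies of $a\bar a$, we also assume that $n$ is a power of $4$.

For a power of two $B$ with $2\le B\le n$, the *$B$-blocks* are the subwords $x[(j-1)B+1,jB]$. Fix $B$ and consider block $j$. Let $\mu_j$ and $\mu'_j$ be the minimum heights in its left and right halves, both endpoints included. Its *threshold* is $\theta_j=\max(\mu_j,\mu'_j)$.

**Definition 3** (Record, Counted step). A *record* of a half is a downstep that reaches a height below all earlier heights of that half, including the starting height. The *counted* steps of a block are the steps of the left half that are not records, together with the records of the right half. Let $D_j(h)\in\mathbb F_2$ be the sum of the types of the counted steps of level $h$ in block $j$.

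A few counters suffice to decide whether a step is counted when it arrives, and to know $\theta_j$ at the end of the block.

**Fact 3.** *If $x\in\mathrm{DYCK}(2)$, then $D_j(h)=0$ for every $B$, every $j$ and every $h>\theta_j$. Otherwise, let $B$ be least such that a $B$-block contains an ill-formed pair. Then every such block $j$ has $D_j(h)=1$ for some $h>\theta_j$.*

*Proof.* In both cases the pairs inside a half are well-formed. Let $\eta$ be the height at the middle of the block.

The records of a half are exactly its downsteps whose partners precede that half. So the counted steps on the left consist of complete pairs, which contribute $0$, and one upstep for each level in $(\mu_j,\eta]$. The counted steps on the right consist of one downstep for each level in $(\mu'_j,\eta]$.

For $\theta_j<h\le\eta$, the remaining upstep and downstep of level $h$ form a matching pair, and these are all the pairs that cross the middle. For such $h$, $D_j(h)$ is the sum of their two types. For $h>\eta$ it is $0$. ∎

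### 3.1 The unidirectional algorithm

Fix a constant $c\ge1$ and an error bound $\delta$ with $n^{-c}\le\delta\le1/3$. Let $L=\lceil2\log(1/\delta)\rceil=O(\log n)$. A *task* is a subroutine that uses at most two forward passes and $O(L\log n)$ space. We divide the work into $O(\sqrt n/(L\log n))$ tasks, which share only their random seeds and can run in any order.

**Short pairs.** Within a $\sqrt n$-block, distinct levels are distinct modulo $\sqrt n$. We assign $L\log n$ residues to each task. For each of its residues, the task stores the type of the latest upstep of that level in the current block, if there is one. It compares this type with the next downstep of that level in the block. Thus $O(\sqrt n/(L\log n))$ tasks check, without error, all pairs inside $\sqrt n$-blocks.

**Long pairs.** Consider a *scale* $r$ with $1\le r\le\frac12\log n$, and set
$$B=2^r\sqrt n,\qquad m=n/B,\qquad q=2^{\lceil r/4\rceil},\qquad g=q^8 .$$
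There are $m$ blocks. Since $g\ge4^r=B/m$, we have $B/g\le m$. Write each integer $h\ge0$ as
$$h=gL\,u(h)+L\,f(h)+o(h),\qquad 0\le f(h)<g,\quad 0\le o(h)<L .$$
The levels $h>\theta_j$ fall into three sets:

- $H_{j,1}$, where $u(h)>u(\theta_j)$;
- $H_{j,2}$, where $u(h)=u(\theta_j)$ and $f(h)>f(\theta_j)$;
- $H_{j,3}$, where $u(h)=u(\theta_j)$, $f(h)=f(\theta_j)$ and $o(h)>o(\theta_j)$.

Let $E$ be a field of characteristic $2$ with $6n^2\le|E|<12n^2$. For $\lambda\in[L]$, draw independent seeds $(\alpha_\lambda,\beta_\lambda)$ as in Fact 2, and put $\rho_\lambda(j,h)=\beta_\lambda(\alpha_\lambda^{jn+h})$. We would like to compute the bits
$$V_{i,\lambda}=\sum_{j=1}^m\ \sum_{h\in H_{j,i}}\rho_\lambda(j,h)D_j(h),\qquad i\in\{1,2,3\},\ \lambda\in[L].$$
The difficulty is that $H_{j,i}$ is unknown while block $j$ is being read. We therefore express these sums through coefficients of polynomials.

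Identify $\{0,\dots,g-1\}$ with $\mathbb F_q^8$ by base-$q$ digits. Let $\varphi_j=f(\theta_j)\in\mathbb F_q^8$ for $j\le m$, and $\varphi_j=0$ for $j>m$. Define the vector of eight polynomials
$$P_j(z)=\sum_{i\ge0}\varphi_{j+iL}\,z^i .$$
It has degree at most $m/L$, and
$$P_j(z)=\varphi_j+zP_{j+L}(z).\tag{1}$$
For $0\le f<g$, with digits $f_1,\dots,f_8\in\mathbb F_q$, define
$$\psi_f(y)=\prod_{i=1}^8\bigl(1-(y_i-f_i)^{q-1}\bigr),\qquad \chi_f(y)=\sum_{f'<f}\psi_{f'}(y).$$
On $\mathbb F_q^8$ these are the indicators of $y=f$ and of $y<f$. Both have degree at most $8(q-1)$.

Let $e_j(h)=u(\eta_{(j-1)B}+B)-u(h)$ and $e_j^*=e_j(\theta_j)$. The function $e_j$ is known at the start of block $j$. For every height or level $h$ of that block,
$$0\le e_j(h)\le 2B/(gL)+1\le 2m/L+1.$$
For $\lambda\in[L]$ and $0\le o<L$, consider the following polynomials in $\mathbb F_q[z]$, where $h$ ranges over the levels of the block:
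$$
\begin{aligned}
F_{j,\lambda}(z)&=\sum_h\rho_\lambda(j,h)\,D_j(h)\,z^{e_j(h)},\\
G_{j,\lambda}(z)&=\sum_h\rho_\lambda(j,h)\,D_j(h)\,\chi_{f(h)}(P_j(z))\,z^{e_j(h)},\\
J_{j,o}(z)&=\sum_{h:\,o(h)=o}D_j(h)\,\psi_{f(h)}(P_j(z))\,z^{e_j(h)} .
\end{aligned}
$$
All have degree at most $8qm/L+1$. Writing $[z^e]$ for the coefficient of $z^e$, set
$$
\begin{aligned}
U_{1,\lambda}&=\sum_j\sum_{0\le e<e^*_j}[z^e]F_{j,\lambda},\qquad
U_{2,\lambda}=\sum_j[z^{e^*_j}]G_{j,\lambda},\\
U_{3,\lambda}&=\sum_j\sum_{h\in H_{j,3}}\rho_\lambda(j,h)\,[z^{e_j^*}]J_{j,o(h)} .
\end{aligned}\tag{2}
$$

**Lemma 1.** *We always have $U_{1,\lambda}=V_{1,\lambda}$. If $D_j$ vanishes on $H_{j,1}$ for every $j$, then also $U_{2,\lambda}=V_{2,\lambda}$ and $U_{3,\lambda}=V_{3,\lambda}$.*

*Proof.* A level $h$ is in $H_{j,1}$ exactly when $e_j(h)<e^*_j$. This proves the first statement.

Under the hypothesis, the terms of $G_{j,\lambda}$ and $J_{j,o}$ with $e_j(h)<e_j^*$ are zero. The terms with $e_j(h)>e_j^*$ do not affect the coefficient of $z^{e_j^*}$. The remaining terms have $u(h)=u(\theta_j)$, and they contribute only through the constant coefficients $\chi_{f(h)}(P_j(0))$ and $\psi_{f(h)}(P_j(0))$. Now $P_j(0)=f(\theta_j)$. Hence $\chi$ selects exactly the levels in $H_{j,2}$, and $[z^{e_j^*}]J_{j,o(h)}=D_j(h)$ for $h\in H_{j,3}$. ∎

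It remains to compute (2). Let $\mathbb K$ be the smallest extension of $\mathbb F_q$ of size at least
$$\Delta=8qm/L+3+n^{1/8}.$$
Then $|\mathbb K|\le q\Delta$, which is polynomial in $n$. If $\deg F\le|\mathbb K|-2$ and $0\le e\le|\mathbb K|-2$, then, in characteristic $2$,
$$[z^e]F=\sum_{t\in\mathbb K^*}F(t)\,t^{-e}.$$
Let $U_{i,\lambda}(t)$ be obtained from (2) by replacing each coefficient $[z^e]F$ by $F(t)t^{-e}$. Then $U_{i,\lambda}=\sum_{t\in\mathbb K^*}U_{i,\lambda}(t)$.

The expression $U_{i,\lambda}(t)$ is a Laurent polynomial in $t$ with coefficients in $\mathbb F_q$, so $U_{i,\lambda}(t^q)=U_{i,\lambda}(t)^q$. One task therefore suffices for a whole orbit of the map $t\mapsto t^q$.

---

**Algorithm 1** Task for scale $r$ and the orbit of $t\in\mathbb K^*$

*First pass.* Compute $P_1(t),\dots,P_L(t)$. At the end of block $j=j_0+iL$, where $j_0\in[L]$, add $\varphi_jt^i$ to the register for $P_{j_0}(t)$.

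*Second pass.* For $j=1,\dots,m$, with $P_j(t),\dots,P_{j+L-1}(t)$ in memory:

1. Set the $3L$ registers for $F_{j,\lambda}(t)$, $G_{j,\lambda}(t)$ and $J_{j,o}(t)$ to zero.
2. Read block $j$. For each counted step of type $1$ and level $h$, add the summands indexed by $h$ to these registers, with $1$ in place of $D_j(h)$.
3. Now $\theta_j$ is known. Add the terms of block $j$ to the sums $U_{i,\lambda}(t)$.
4. Replace $P_j(t)$ by $P_{j+L}(t)=(P_j(t)-\varphi_j)/t$, using (1).

*Return*, for each $i$ and $\lambda$, the sum of $U_{i,\lambda}(t)^{q^k}$ over $0\le k<\omega$, where $\omega$ is the size of the orbit.

---

The task stores $O(L)$ field elements and counters, together with the seeds. Constructing the fields by exhaustive search, listing orbit representatives, and evaluating $\psi_f$ and $\chi_f$ each take $O(\log n)$ space. So the task uses $O(L\log n)$ space.

**Lemma 2.** *The number of orbits, summed over all scales, is $O(\sqrt n/(L\log n))$.*

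*Proof.* Let $d=\log|\mathbb K|/\log q$, so that $d\ge(\log n)/(8\log q)$. At most $2\sqrt{|\mathbb K|}$ elements lie in a smaller extension of $\mathbb F_q$, and all other orbits have size $d$. The number of orbits at scale $r$ is therefore
$$O(|\mathbb K|/d)=O\!\left(\frac{q^2m\log q}{L\log n}+q\,n^{1/8}\right).$$
Since $q\le2^{r/4+1}$, we have $q^2m\log q\le4r2^{-r/2}\sqrt n$, and the sum of this over $r$ is $O(\sqrt n)$. Since $q\le2n^{1/8}$, the second terms sum to $O(n^{1/4}\log n)$, which is within the claimed bound. ∎

**Theorem 1.** *For $T\ge2$ and $n^{-c}\le\delta\le1/3$, there is a unidirectional $T$-pass algorithm for $\mathrm{DYCK}(2)$ with space*
$$O\bigl(\sqrt n/T+\log n\cdot\log(1/\delta)\bigr).$$
*It accepts every word of the language, and rejects every other word with probability at least $1-\delta$.*

*Proof.* List the tasks in order of scale and split the list into $\lfloor T/2\rfloor$ consecutive batches of nearly equal size. Run each batch in parallel during two passes. Add the outputs into running totals for the $U_{i,\lambda}$ of each scale, and discard these totals once their scale is finished. Reject if a short pair is ill-formed or if some finished total is nonzero.

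By Lemma 2, a batch has $O(1+\sqrt n/(TL\log n))$ tasks. It involves no more scales than tasks. This gives the space bound.

If $x\in\mathrm{DYCK}(2)$, then all totals are zero by Fact 3 and Lemma 1.

Otherwise, take $B$ as in Fact 3. If $B\le\sqrt n$, the test for short pairs rejects. If $B>\sqrt n$, work at the scale of $B$. Let $i$ be least such that $D_j$ is nonzero somewhere on $H_{j,i}$ for some $j$. By Lemma 1,
$$U_{i,\lambda}=V_{i,\lambda}=\beta_\lambda(p(\alpha_\lambda)),\qquad\text{where}\quad p(z)=\sum_j\sum_{h\in H_{j,i}}D_j(h)z^{jn+h}.$$
Levels lie in $[1,n]$, so $p$ is nonzero and has degree at most $2n^2$. By Fact 2, each $U_{i,\lambda}$ equals $1$ with probability at least $1/3$, independently over $\lambda$. The algorithm therefore errs with probability at most $(2/3)^L\le\delta$. ∎

### 3.2 The bidirectional algorithm

As observed in [8], the threshold of a block is known in time in at least one of the two directions. We apply this observation to each block length separately.

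Let $\alpha$ be uniform in a field of characteristic $2$ whose size is between $n^{c+1}$ and $2n^{c+1}$. The *mirror image* of $x$ is obtained by reversing it and exchanging upsteps with downsteps of the same type. It has the same blocks and matching pairs, with the halves of each block exchanged.

---

**Algorithm 2** Test for block length $B$

*Forward pass.* For each $B$-block $j$, compute $\sum_{h>\mu_j}D_j(h)\alpha^h$. Reject if $\mu_j\ge\mu'_j$ and this sum is nonzero.

*Reverse pass.* Do the same on the mirror image.

---

Every step of the left half has level greater than $\mu_j$, and $\mu_j$ is known when the right half begins. So the test uses $O(\log n)$ space.

**Theorem 2.** *For $T\ge2$, there is a bidirectional $T$-pass algorithm for $\mathrm{DYCK}(2)$ with space $O((\log n)^2/T+\log n)$ and one-sided error at most $n^{-c}$.*

*Proof.* Distribute the $\log n$ values of $B$ evenly among $\lfloor T/2\rfloor$ pairs of passes. When $\mu_j\ge\mu'_j$ we have $\theta_j=\mu_j$, so by Fact 3 no word of the language is rejected.

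For any other admissible word, take the least $B$ and a block $j$ as in Fact 3. In one of the two directions this block has $\mu_j\ge\mu_j'$. In that direction its sum is a nonzero polynomial in $\alpha$ of degree at most $n$, and Fact 2 applies. ∎

## 4 Lower bounds

Running a constant number of copies in parallel reduces any constant error below $1/2$ to $1/20$. We assume error at most $1/20$ throughout this section.

Identify the bits $0,1$ with $a,b$. For a bit string $y=y_1\cdots y_k$ with $1\le k\le N$, define
$$\mathrm{up}(y)=y_k\cdots y_1,\qquad\mathrm{down}(y)=\bar y_1\cdots\bar y_k,\qquad \mathrm{dip}(y)=\mathrm{down}(y)\,\mathrm{up}(y)\,(a\bar a)^{N-k}.$$
The word $\mathrm{dip}(y)$ has length $2N$. Suppose that the top of a stack holds $\mathrm{up}(x)$, with $x\in\{0,1\}^N$. Then $\mathrm{dip}(y)$ causes no mismatch exactly when $y$ is a prefix of $x$, and in that case it restores the stack.

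We use two families of words. The first is $\mathrm{ASCENSION}(m)$ from [8], of length $4Nm$:
$$\mathrm{up}(X_1)\,\mathrm{dip}(Y_1)\cdots\mathrm{up}(X_m)\,\mathrm{dip}(Y_m)\ \mathrm{down}(X_m)\cdots\mathrm{down}(X_1).$$
The second, $\mathrm{MASSIF}(d)$, is built on a complete binary tree of depth $d$. A leaf carries the empty word. An internal node $v$, with children $v0$ and $v1$, carries
$$W_v=\mathrm{up}(X_v)\ W_{v0}\ \mathrm{dip}(Y_v)\ W_{v1}\ \mathrm{down}(X_v).$$
The instance is the word at the root, of length $4N(2^d-1)$.

In both families each $X$ has $N$ bits. The word is in $\mathrm{DYCK}(2)$ exactly when each $Y$ is a prefix of the corresponding $X$. We pad the words to length $n$ with copies of $a\bar a$.

### 4.1 Information cost

For a nonempty string $y$, let $\tilde y$ be $y$ with its last bit flipped. In $\mathrm{MOUNTAIN}$, Alice has $x\in\{0,1\}^N$ and Bob has a nonempty string $y$ of length at most $N$. They must accept if $y$ is a prefix of $x$, and reject if $\tilde y$ is a prefix of $x$.

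A protocol has public coins $R$, private coins for both players, and a fixed schedule of messages of fixed lengths. It begins with an *opening message* from Alice, possibly empty, and ends with Alice sending the output bit. We include $R$ in the transcript $\Pi$. We write $\Pi_0$ for the pair formed by $R$ and the opening message.

Let $X\in\{0,1\}^N$ and $K\in[N]$ be uniform and independent, and let $Y=X[1,K]$. Following [8], the *information cost* of the protocol is measured on these accepting inputs:
$$\mathrm{IC}=\mathrm I(K:\Pi\mid X,R).$$

By the rectangle property of protocols (see [2]), there are nonnegative functions $A_\pi$ and $B_\pi$ such that transcript $\pi$ has probability $A_\pi(x)B_\pi(y)$ on input $(x,y)$. For a string $u$ of length at most $N$, let $A_\pi(u)$ be the sum of $A_\pi(x)$ over all $x$ that extend $u$.

### 4.2 Information cost of MOUNTAIN

Fix a protocol in which Alice sends at most $\ell\ge1$ bits after her opening message, including the output. For $k\in[N]$, define
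$$p_k=\Pr(X_k=1\mid X[1,k-1],\Pi_0),\qquad p'_k=\frac{A_\Pi(X[1,k-1]\,1)}{A_\Pi(X[1,k-1])},$$
and let $S=\{k:|p'_k-p_k|>1/12\}$. These are all functions of $(X,\Pi)$. The set $S$ may be large, since Bob can disclose his prefix, but it has few elements beyond $K$.

**Lemma 3.** $\mathbb E\,|S\cap(K,N]|\le50\ell$.

*Proof.* Bob's private coins $R_B$ are independent of $(X,Y,\Pi_0)$. Given $Y$, $\Pi_0$ and $R_B$, the transcript is determined by Alice's later messages. Hence
$$\mathrm I(X:\Pi\mid Y,\Pi_0)\le\mathrm I(X:\Pi\mid Y,\Pi_0,R_B)\le\ell .$$

Condition on a value of $K$, and let $k>K$. Then $X[1,k-1]$ determines Bob's input. By the rectangle property, the probability that $X_k=1$ given $X[1,k-1]$ and $\Pi$ is $p'_k$. Since $K$ is independent of $(X,\Pi_0)$, the corresponding probability given $X[1,k-1]$ and $\Pi_0$ is $p_k$. The chain rule now gives
$$\mathrm I(X:\Pi\mid Y,\Pi_0)=\mathbb E\sum_{k>K}\mathrm D(p'_k\,\|\,p_k),$$
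where $\mathrm D$ is the binary relative entropy. By Pinsker's inequality, each $k\in S$ contributes at least $\frac2{\ln2}\cdot\frac1{144}>\frac1{50}$. ∎

If Bob reveals little, then $K$ itself often avoids $S$.

**Lemma 4.** *If $\mathrm{IC}+1<\frac1{10}\log\frac N{1000\ell}$, then $\Pr(K\in S)\le0.651$.*

*Proof.* Put $\tau=1000\ell$ and $w(k)=\Pr(K=k\mid X,\Pi)$. Then $\mathrm{IC}=\mathbb E\log(Nw(K))$. The negative part of $\log(Nw(K))$ has expectation at most $\max_{0<v\le1}v\log(1/v)<1$. Markov's inequality, applied to the positive part, yields
$$\Pr(w(K)>1/\tau)\le\frac{\mathrm{IC}+1}{\log(N/\tau)}<0.1 .$$

Given $(X,\Pi)$, draw $K'$ from $w$ independently of $K$. Then $(X,\Pi,K')$ has the same distribution as $(X,\Pi,K)$. We split the event $\{K\in S,\ w(K)\le1/\tau\}$ into three parts.

- The part with $K<K'$ has probability at most $1/2$, by symmetry.
- The part with $K=K'$ has probability at most $1/\tau$.
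- The part with $K>K'$ has probability at most $\mathbb E|S\cap(K',N]|/\tau\le50\ell/\tau$, by Lemma 3.

These bounds add up to at most $0.551$. ∎

**Theorem 3.** *Suppose that a protocol for $\mathrm{MOUNTAIN}$ has error at most $1/20$ and an opening message of at most $N/200$ bits, and that Alice sends at most $\ell$ further bits. Then*
$$\mathrm{IC}\ \ge\ \tfrac1{10}\log\frac N{1000\ell}-1 .$$

*Proof.* Suppose not, so that Lemma 4 applies. With $\mathrm H$ the binary entropy function,
$$\sum_k\mathbb E\,(1-\mathrm H(p_k))=\mathrm I(X:\Pi_0)\le N/200 .$$
We have $1-\mathrm H(p)>0.08$ for $p\notin[1/3,2/3]$, and $K$ is independent of $(X,\Pi_0)$. Therefore $\Pr(p_K\notin[1/3,2/3])<0.07$.

With probability at least $1-0.07-0.651-0.05=0.229$, we then have $p_K\in[1/3,2/3]$, $K\notin S$, and an accepting transcript. In that event $p'_K\in[1/4,3/4]$, and so
$$A_\Pi(\tilde Y)\ge\tfrac13A_\Pi(Y).\tag{3}$$

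On the accepting inputs, the probability that Bob holds $y$ and the transcript is $\pi$ equals $A_\pi(y)B_\pi(y)/(N2^N)$. Now give Bob the string $X[1,K]$ with its last bit flipped. The same event then has probability $A_\pi(\tilde y)B_\pi(y)/(N2^N)$.

Sum over the pairs $(\pi,y)$ that accept and satisfy (3). The protocol accepts the flipped inputs with probability at least $0.229/3>1/20$. All these inputs must be rejected, so this is a contradiction. ∎

### 4.3 Reduction from ASCENSION to MOUNTAIN

This reduction is the one in [8]. Theorem 3 makes it effective at constant error.

**Theorem 4.** *Every one-pass algorithm for $\mathrm{DYCK}(2)$ with constant error less than $1/2$ uses space $\Omega(\sqrt{n\log n})$.*

*Proof.* Let $N=\lceil\sqrt{n\log n}\,\rceil$ and $m=\lfloor n/(4N)\rfloor$. We may assume that the space $s$ is at most $N/200$.

Run the algorithm, with random string $R$, on $\mathrm{ASCENSION}(m)$. Take all $X_i$ and $K_i$ uniform and independent, and $Y_i=X_i[1,K_i]$. Let $Z$ be the memory state after $\mathrm{dip}(Y_m)$.

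For each $j\in[m]$ we obtain a protocol for $\mathrm{MOUNTAIN}$ by placing its input in coordinate $j$. The public coins are $R$, the $X_i$ for $i\ne j$, and the $K_i$ for $i<j$. Bob draws the $K_i$ for $i>j$ privately. Alice runs the algorithm through $\mathrm{up}(X_j)$ and sends the state as her opening message. Bob continues through $\mathrm{dip}(Y_m)$ and returns $Z$. Alice finishes the pass and sends the output.

The error is at most $1/20$, and $\ell=1$. Alice's messages are determined by her input, the public coins and $Z$. So the information cost is
$$\mathrm I(K_j:Z\mid X_1,\dots,X_m,K_1,\dots,K_{j-1},R).$$
By the chain rule, these $m$ costs sum to at most $s$. Theorem 3 gives
$$s\ge m\left(\tfrac1{10}\log\tfrac N{1000}-1\right)=\Omega(\sqrt{n\log n}).\qquad∎$$

The same argument recovers the $\Omega(\sqrt n/T)$ bound of [3, 7]. Take $N=\lceil\sqrt n\,\rceil$, an empty opening message and $\ell=Ts+1$, and let $Z$ be the tuple of Bob's $T$ messages. Then
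$$Ts\ge m\left(\tfrac1{10}\log\tfrac N{1000(Ts+1)}-1\right),$$
which forces $Ts=\Omega(\sqrt n)$.

### 4.4 Reduction from MASSIF to MOUNTAIN

Fix a bidirectional $T$-pass algorithm with space $s$. By inserting idle passes, we may assume that it makes at most $2T$ passes in alternating directions. The *crossing sequence* at a cut between two positions is the list of memory states in which the algorithm crosses that cut. It has at most $2Ts$ bits.

Let $N=\lceil\sqrt n\,\rceil$ and $d=\lfloor\log(n/(4N))\rfloor$. Run the algorithm on $\mathrm{MASSIF}(d)$, with all $X_v$ and $K_v$ uniform and independent, and $Y_v=X_v[1,K_v]$.

**Throughout this subsection, all information quantities and independence statements are conditioned on the algorithm's random string and on all the $X_v$.** What remains random is the family of independent indices $K_v$. Each of them affects only the subword $\mathrm{dip}(Y_v)$, whose position is fixed.

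**Fact 4.** *Let $C$ be the crossing sequence at a cut that is not interior to any dip. Given $C$, the indices and crossing sequences to the left of the cut are jointly independent of those to the right.*

*Proof.* The event that $C$ takes a given value is the conjunction of a condition on the left part of the word and a condition on the right part. The two parts are independent, so they remain independent given $C$. Each part, together with $C$, determines all crossing sequences on its side. ∎

Let $C_v^-$ and $C_v^+$ be the crossing sequences at the two ends of $W_v$. Let $\mathbf K_v$ be the tuple of indices in the subtree of $v$, including $K_v$ when $v$ is internal. Define the *potential*
$$\Phi(v)=\mathrm I(C_v^-:C_v^+)+\mathrm I(C_v^-:C_v^+\mid\mathbf K_v).$$
Clearly $0\le\Phi(v)\le4Ts$.

For an internal node $v$, abbreviate $C_{v0}^-,C_{v0}^+,C_{v1}^-,C_{v1}^+$ by $C_0,C_1,C_2,C_3$. They occur in this order, and $\mathrm{dip}(Y_v)$ lies between $C_1$ and $C_2$.

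**Lemma 5.** $\mathrm I(K_v:C_0,C_3)\ \ge\ \frac1{10}\log\frac N{1000(2Ts+1)}-2$.

*Proof.* Place an input of $\mathrm{MOUNTAIN}$ at node $v$. The algorithm's random string and all the other $X_u$ are public coins. Bob privately draws the indices at the proper descendants of $v$. Alice privately draws those outside the subtree of $v$.

Bob simulates the algorithm on $W_{v0}\,\mathrm{dip}(Y_v)\,W_{v1}$, and Alice simulates it on the rest of the word. Their messages are the entries of $C_0$ and $C_3$, followed by the output bit. Alice sends one state per pass. So Theorem 3 applies with an empty opening message and $\ell=2Ts+1$. The output accounts for at most one bit of the information cost. ∎

The next lemma is the direct sum step. One term of the potential pays for what $C_0$ reveals about $K_v$. The other pays for what $C_3$ reveals in addition.

**Lemma 6.** $\Phi(v0)+\Phi(v1)\ \ge\ 2\Phi(v)+\mathrm I(K_v:C_0,C_3)$.

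*Proof.* Put $I=\mathrm I(C_0:C_3)$ and $I'=\mathrm I(C_0:C_3\mid\mathbf K_v)$. By Fact 4, the sequence $C_v^-,C_0,C_3,C_v^+$ is a Markov chain, both with and without conditioning on $\mathbf K_v$. Data processing gives $\Phi(v)\le I+I'$.

We now bound the four terms of $\Phi(v0)+\Phi(v1)$. Fact 4 at the cuts of $C_1$ and $C_2$ gives, respectively,
$$\mathrm I(C_0:C_1)\ge I,\tag{4}$$
$$\mathrm I(C_2:C_3)\ge\mathrm I(C_0,K_v:C_3)=I+\mathrm I(K_v:C_3\mid C_0).\tag{5}$$
Given $C_1$, the pair $(C_0,\mathbf K_{v0})$ is independent of $(K_v,\mathbf K_{v1},C_3)$. Therefore
$$
\begin{aligned}
\mathrm I(C_0:C_1\mid\mathbf K_{v0})&\ge\mathrm I(C_0:K_v,\mathbf K_{v1},C_3\mid\mathbf K_{v0})\\
&=\mathrm I(C_0:K_v,\mathbf K_{v1}\mid\mathbf K_{v0})+I'\\
&\ge\mathrm I(K_v:C_0)+I',
\end{aligned}\tag{6}
$$
where the last step uses the independence of $K_v$ and $\mathbf K_{v0}$. Exchanging left and right in (6), and dropping a nonnegative term, gives
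$$\mathrm I(C_2:C_3\mid\mathbf K_{v1})\ge I'.\tag{7}$$
Add (4)–(7), and use $\mathrm I(K_v:C_0)+\mathrm I(K_v:C_3\mid C_0)=\mathrm I(K_v:C_0,C_3)$. ∎

**Theorem 5.** *Every bidirectional $T$-pass algorithm for $\mathrm{DYCK}(2)$ with constant error less than $1/2$ uses space $\Omega((\log n)^2/T)$.*

*Proof.* We may assume that $Ts\le(\log n)^2$. For large $n$, Lemma 5 then gives $\mathrm I(K_v:C_0,C_3)\ge\frac1{21}\log n$ at every internal node.

By Lemma 6, the average of $\Phi$ over the nodes at a given depth increases by at least $\frac1{42}\log n$ from each depth to the next. It is nonnegative at the root and at most $4Ts$ at the leaves. Hence $4Ts\ge\frac d{42}\log n$. Since $d=\frac12\log n-O(1)$, the theorem follows. ∎

We combine Theorems 1, 2, 4 and 5 with the $\Omega(\sqrt n/T)$ bound above. The only further ingredient is the one-pass algorithm of [8], which has space $O(\sqrt{n\log n})$ and one-sided error $n^{-c}$ for any constant $c$.

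**Corollary 1.** *The least space with which $\mathrm{DYCK}(2)$ can be recognized with error $1/3$ is*

1. *$\Theta(\sqrt{n\log n})$ with one pass;*
2. *$\Theta(\sqrt n/T)$ with $T$ unidirectional passes, for $2\le T\le\sqrt n/\log n$;*
3. *$\Theta((\log n)^2/T)$ with $T$ bidirectional passes, for $2\le T\le\log n$.*

*For larger $T$ in cases 2 and 3, space $O(\log n)$ suffices. For any constant $c\geq 1$, the same three bounds hold for every error between $n^{-c}$ and $1/3$, one-sided or two-sided, provided in case 2 that $T\le\sqrt n/(\log n)^2$.*
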